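# Sharp error bounds for threshold dynamics through singularities

Claude

*Autonomous unpublished manuscript*

**Abstract.** Caffarelli and Souganidis proved that threshold dynamics with the fractional heat kernel of order α converges to the level set flow by mean curvature (α ≥ 1) or by fractional mean curvature (α < 1). We prove convergence rates for all bounded Lipschitz data, in every dimension, with no regularity or non-fattening assumption on the flow. For 1 ≤ α < 2 we find the worst-case error asymptotically, including its constant. For α < 1/3 we find its exact order. For 1/3 ≤ α < 1 we obtain an algebraic rate whose exponent is at least half the optimal one. For the classical Merriman–Bence–Osher scheme (α = 2) we compute the worst-case error exactly at every step. It is independent of the dimension and asymptotic to $\sqrt{h\log(1/h)}$.

## 1. Introduction

### The scheme

Let $N\ge2$ and $0<\alpha\le2$. Let $P$ be the probability density on $\mathbb R^N$ with Fourier transform $e^{-|\xi|^\alpha}$, and put $P_\varepsilon=\varepsilon^{-N}P(\cdot/\varepsilon)$. Let $p$ be the one-dimensional marginal of $P$, and $p_0=p(0)=\Gamma(1+1/\alpha)/\pi$. For $\alpha<2$ put $A=\lim_{|z|\to\infty}|z|^{N+\alpha}P(z)$.

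One step of threshold dynamics is
$$\mathcal T_\varepsilon E=\{P_\varepsilon*1_E>1/2\}.$$
For bounded continuous $g$, let $S_\varepsilon g(x)$ be the median of $g$ with respect to $P_\varepsilon(x-y)\,dy$. It is unique because $P>0$. This operator runs the scheme on all level sets at once (see [E, EGL]):
$$\{S_\varepsilon g>c\}=\mathcal T_\varepsilon\{g>c\},\qquad \{S_\varepsilon g<c\}=\mathcal T_\varepsilon\{g<c\}.\tag{1.1}$$

Up to normalising constants, the time step is that of [CS]:
$$h=\begin{cases}c_\alpha\varepsilon^{1+\alpha},\quad c_\alpha=A/(2p_0),&0<\alpha<1,\\ \frac12\varepsilon^2\log(1/\varepsilon),&\alpha=1,\\ c_\alpha\varepsilon^2,\quad c_\alpha=\dfrac{\Gamma(1-1/\alpha)}{2\Gamma(1+1/\alpha)},&1<\alpha\le2.\end{cases}$$
Let $u$ be the viscosity solution, with $u(\cdot,0)=g$, of
$$u_t=|Du|\operatorname{div}(Du/|Du|)\qquad(\alpha\ge1),$$
$$u_t=|Du|\ \mathrm{p.v.}\!\int\frac{1_{\{u(x+z,t)\ge u(x,t)\}}-1_{\{u(x+z,t)<u(x,t)\}}}{|z|^{N+\alpha}}\,dz\qquad(\alpha<1).$$

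### Previous results

Convergence to the level set flow was proved by Evans [E] and Barles–Georgelin [BG] for α = 2, and by Ishii–Pires–Souganidis [IPS] for more general kernels. Caffarelli–Souganidis [CS] proved it for α < 2. Their theorem was extended to anisotropic kernels and forcing terms by Chambolle–Novaga–Ruffini [CNR] for α < 1 and by Bulanyi–Ruffini [BR] for 1 ≤ α < 2. For α = 2, convergence of energies is known for mean convex sets (Fuchs–Laux [FL]) and for a continuous-time median filter (Krämer–Laux [KL]). These convergence theorems are qualitative.

The known rates require smoothness. For α = 2, K. Ishii [Is] proved the optimal rate $O(h)$ for compact flows while they remain smooth; see also Swartz–Yip [SY]. For α < 2, Attiogbe–Fall–Thiam [AFT] expanded a single step applied to a smooth set.

Error bounds past singularities exist for other approximations, such as the Crandall–Lions difference scheme [D] and phase field methods [NV]. To my knowledge, no rate for general level set flows was known for threshold dynamics, for any α.

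### Results

Define the worst-case error
$$\mathcal E(h,T)=\sup\big\{\|S_\varepsilon^ng-u(\cdot,nh)\|_\infty:\ nh\le T,\ g\text{ bounded and 1-Lipschitz}\big\}.$$
Define $m_0=0$ and $m_{k+1}$ by
$$\int_{-m_{k+1}}^{m_{k+1}}p(z-m_k)\,dz=\tfrac12.\tag{1.2}$$
Thus $\varepsilon m_n$ is the half-width of the widest slab that the scheme erases in $n$ steps. Put $\beta=2^{-\alpha}\Gamma(\alpha)\sin(\pi\alpha/2)/\Gamma(1+1/\alpha)$.

**Theorem.** Fix $N\ge2$ and $T>0$. Asymptotics refer to $h\to0$, and $c,C>0$ depend only on $N,\alpha,T$.

**(i)** If $\alpha=2$, then for every $h>0$ and every $n$,
$$\sup_g\|S_\varepsilon^ng-u(\cdot,nh)\|_\infty=m_n\sqrt h,$$
where $g$ ranges over bounded 1-Lipschitz functions. Moreover $m_n^2=\log(2n)+o(1)$ as $n\to\infty$, so $\mathcal E(h,T)\sim\sqrt{h\log(1/h)}$.

**(ii)** If $1\le\alpha<2$, then
$$\mathcal E(h,T)\sim\varepsilon\,\big((1+\alpha)\beta T/h\big)^{1/(1+\alpha)}.$$
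For $\alpha>1$ this is a constant times $h^{\frac{\alpha-1}{2(\alpha+1)}}$. For $\alpha=1$ it is asymptotic to $2\sqrt{T/\log(1/h)}$.

**(iii)** If $0<\alpha<1/3$, then for small $h$,
$$c\,h^{\frac{\alpha}{1+\alpha}}\le\mathcal E(h,T)\le C\,h^{\frac{\alpha}{1+\alpha}}.$$

**(iv)** If $1/3\le\alpha<1$, then for small $h$,
$$c\,h^{\frac{\min(\alpha,1-\alpha)}{1+\alpha}}\le\mathcal E(h,T)\le C\,h^{\frac{1-\alpha}{2(1+\alpha)}},$$
with an extra factor $\sqrt{\log(1/h)}$ on the right when $\alpha=1/3$.

The exponents in (iv) agree at α = 1/3. I do not determine the optimal exponent for 1/3 < α < 1.

By (1.1), the Theorem has the following consequence for sets.

**Corollary.** Let $\Omega$ be any open set, written as $\{g>0\}$ with $g$ bounded and 1-Lipschitz. Then for $nh\le T$,
$$\{u(\cdot,nh)>\mathcal E(h,T)\}\subset\mathcal T_\varepsilon^n\Omega\subset\{u(\cdot,nh)>-\mathcal E(h,T)\}.$$

Letting $h\to0$ gives the convergence theorem of [CS].

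### Method

We bound from below the distance between a discrete flow and an exact flow that start apart.

For α ≥ 1 the main tool is an exact comparison with the one-dimensional heat equation (Lemma 1), combined with subordination. The idea of composing a one-dimensional profile with the distance to a weak flow comes from Evans–Soner–Souganidis [ESS].

For α < 1 we use the fact that enlarging a set by a ball lowers its fractional curvature, by an amount that controls how far the set is from being flat. This gain absorbs most of the consistency error (Lemma 4).

## 2. Preliminaries

From now on, constants $C$ depend only on $N$ and α unless stated otherwise.

### The kernel

We use the following classical facts about stable laws [Ko, Z]. The densities $P$ and $p$ are smooth, positive, radial and radially decreasing. For $\alpha<2$, put $K(z)=A|z|^{-N-\alpha}$. Then
$$|P-K|\le C|z|^{-N-2\alpha}\ \text{ for }|z|\ge1,\qquad |DP|\le C(1+|z|)^{-N-\alpha-1}.\tag{2.1}$$
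The tail $\bar p(r)=\int_r^\infty p$ satisfies
$$\bar p(2r)=p_0\big(\beta r^{-\alpha}-\beta'r^{-2\alpha}\big)+O(r^{-3\alpha})\quad(r\to\infty),\tag{2.2}$$
where $\beta'$ is a positive multiple of $\sin\pi\alpha$.

Let $G_s$ be the kernel of $e^{s\Delta}$. For $\alpha<2$ we have $P=\int_0^\infty G_s\,\eta(s)\,ds$, where $\eta$ is a probability density with
$$\eta(s)\le Cs^{-1-\alpha/2},\qquad\int_0^\infty s^\gamma\eta(s)\,ds=\frac{\Gamma(1-2\gamma/\alpha)}{\Gamma(1-\gamma)}\quad(\gamma<\alpha/2).\tag{2.3}$$
For $\alpha=1$, $\eta(s)=(4\pi)^{-1/2}s^{-3/2}e^{-1/(4s)}$.

### The flow

We use the standard level set theory; see [BSS, G] for α ≥ 1 and [Im] for α < 1. Bounded Lipschitz data have a unique bounded continuous solution, and comparison and stability hold. The solution map commutes with translations, with $g\mapsto-g$, and with continuous nondecreasing relabellings. In particular it preserves Lipschitz bounds.

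If $Z_t=\{u(\cdot,t)\le c\}$, then $Z_{t+s}$ depends only on $Z_t$ and $s$, and $(x,t)\mapsto1_{Z_t}(x)$ is a subsolution. Put $q=\min(2,1+\alpha)$. We need three standard consequences.

**(F1)** If $B_\rho(x)$ misses $Z_t$, then the concentric ball of radius $(\rho^q-Cs)_+^{1/q}$ misses $Z_{t+s}$.

**(F2)** Let $\alpha\ge1$. Suppose a smooth $\phi$, restricted to $\{(y,t):y\in Z_t\}$, has a local maximum at a point with $t>0$. At that point $\phi_t\ge\Delta\phi-\phi_{\nu\nu}$ for some unit vector $\nu$, which is parallel to $D\phi$ if $D\phi\ne0$.

**(F3)** Let $\alpha<1$ and let $\varrho>0$ be smooth. Suppose $B_{\varrho(t)}(x)$ misses $Z_t$ for $t$ near $\bar t>0$, and $0\in Z_{\bar t}\cap\partial B_{\varrho(\bar t)}(x)$. Then $\kappa(Z_{\bar t})\le\varrho'(\bar t)$, where
$$\kappa(Y)=\mathrm{p.v.}\int(1_{Y^c}-1_Y)|z|^{-N-\alpha}dz.$$

Here (F1) is comparison with a shrinking ball. (F2) and (F3) are the subsolution inequality for $1_Z$, with test functions $-\phi$ and $|z-x|-\varrho(t)$ respectively.

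### Reductions

Replacing $g$ by $\varepsilon^{-1}g(\varepsilon\,\cdot)$ divides errors by $\varepsilon$ and times by $\varepsilon^q$. We therefore **take $\varepsilon=1$** and write $S,\mathcal T$. The letter $h$ now denotes the rescaled time assigned to one step. It equals $c_\alpha$ if $\alpha\ne1$, and will be specified when $\alpha=1$.

For upper bounds we may **assume that $g$ is periodic**. Indeed, extend $g|_{[-j,j]^N}$ by repeated even reflection to a periodic 1-Lipschitz function $g_j$. Then $S^ng_j\to S^ng$ pointwise, by (1.1) and Fatou's lemma. The corresponding solutions are equicontinuous by (F1), so they converge to $u$ by stability and uniqueness.

For periodic 1-Lipschitz $g$ and levels $c<c'$, put
$$Z_t=\{u(\cdot,t)\le c\},\qquad X_k=\{S^kg\ge c'\},\qquad D_k(t)=\operatorname{dist}(X_k,Z_t)\in[0,\infty].$$
Then $X_{k+1}=\{P*1_{X_k}\ge1/2\}$ and $D_0(0)\ge c'-c$. By periodicity, $D_k$ is lower semicontinuous, and the distance is attained when finite.

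Taking $c=u(x,t)$ and using the symmetry $g\mapsto-g$, we obtain the following principle.

**(R)** If $D_n(t)>0$ for all such $g$ and all levels with $c'-c=\ell$, then $\|S^ng-u(\cdot,t)\|_\infty\le\ell$ for all bounded 1-Lipschitz $g$.

### Slabs

The map $\mathcal T$ sends $\{|x_1|<\rho\}$ to a symmetric open slab, possibly empty. Its half-width exceeds $m_k$ exactly when $\rho>m_{k+1}$. Hence
$$g=\min(|x_1|,\ell),\quad \ell>m_n\qquad\Longrightarrow\qquad S^ng(0)=m_n.\tag{2.4}$$
For $\alpha\ge1$ this $g$ is a stationary solution, so its error after $n$ steps is at least $m_n$.

With $\Delta_k=m_{k+1}-m_k$, equation (1.2) reads
$$\int_0^{\Delta_k}p=\bar p(m_k+m_{k+1}).\tag{2.5}$$
It follows that $\Delta_k>0$, $m_k\to\infty$ and $\Delta_k\to0$. For $\alpha<2$, (2.2) gives $\Delta_k\sim\beta m_k^{-\alpha}$, and therefore
$$m_n\sim((1+\alpha)\beta n)^{1/(1+\alpha)}.\tag{2.6}$$
For $\alpha=2$ we have $p(z)=p_0e^{-z^2/4}$, and (2.5) gives
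$$m_{k+1}^2-m_k^2\sim2e^{-(m_k+m_{k+1})^2/4}\sim2e^{-m_k^2}.$$
So $e^{m_{k+1}^2}-e^{m_k^2}\to2$, and $m_n^2=\log(2n)+o(1)$. This proves the lower bounds in (i) and (ii).

## 3. Two estimates for mean curvature flow

In this section $\alpha\ge1$. Let $\Phi$ be the standard normal distribution function, and put
$$V_\rho(r,s)=\Phi\Big(\frac{r-\rho}{\sqrt{2s}}\Big)+\Phi\Big(\frac{-r-\rho}{\sqrt{2s}}\Big).$$
This is the solution of the one-dimensional heat equation with datum $1_{\{|r|\ge\rho\}}$. It is increasing in $r\ge0$ and strictly decreasing in $\rho$.

**Lemma 1.** Let $X$ be a Borel set with $\operatorname{dist}(X,Z_t)\ge\rho>0$. Then for all $s>0$, $y\in Z_{t+s}$ and $x\in\mathbb R^N$,
$$G_s*1_X(x)\le V_\rho(|x-y|,s).$$

*Proof.* Let $f$ be even, Lipschitz and nondecreasing on $[0,\infty)$, with $f(0)=0$ and $f=1$ on $[\rho,\infty]$. Let $V$ solve the one-dimensional heat equation with datum $f$. Then $V$ is even in $r$, and $V_r>0$ for $r,s>0$. Put $w(\cdot,s)=G_s*f(\operatorname{dist}(\cdot,Z_t))$, so that $w(\cdot,s)\ge G_s*1_X$.

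It suffices to prove, for each $\gamma>0$, that
$$w(x,s)-V(|x-y|,s)-\gamma s\le0\qquad(s\ge0,\ y\in Z_{t+s}),$$
since we can then let $\gamma\downarrow0$ and $f\downarrow1_{\{|r|\ge\rho\}}$.

Suppose the supremum of the left side is positive. We have $w\le1$, and $V(r,s)\to1$ as $r\to\infty$, locally uniformly in $s$. With periodicity, this shows that the supremum is attained at some $(x,y,s)$. The left side is nonpositive at $s=0$, so $s>0$.

Put $z=x-y$ and apply (F2), with time shifted by $t$, to
$$\phi(y',s')=w(y'+z,s')-V(|z|,s')-\gamma s'.$$
Since $w_s=\Delta w$ and $V_s=V_{rr}$, we get
$$w_{\nu\nu}(x,s)\ge V_{rr}(|z|,s)+\gamma.\tag{3.1}$$
If $z\ne0$, maximality in $x$ gives $Dw(x,s)=V_r\,z/|z|\ne0$, so $\nu=\pm z/|z|$. Thus, whether or not $z=0$, we may assume $z=|z|\nu$. Because $V$ is even, the function $r\mapsto w(y+r\nu,s)-V(r,s)$ on $\mathbb R$ has a maximum at $r=|z|$. This contradicts (3.1). ∎

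**Proof of (i).** Here $P=G_1$ and $h=1$, and (1.2) says that $V_{m_{j+1}}(m_j,1)=1/2$. Let $c'-c>m_n$. We claim that $D_k(k)>m_{n-k}$ for $0\le k\le n$.

This holds for $k=0$. Suppose it holds for some $k<n$, and let $y\in Z_{k+1}$ and $|x-y|\le m_{n-k-1}$. Lemma 1 gives $G_1*1_{X_k}(x)<1/2$, so $x\notin X_{k+1}$. The claim follows, and $D_n(n)>0$. By (R), the error is at most $m_n$. ∎

The next lemma uses the standard continuous dependence argument for viscosity solutions (compare [JK]).

**Lemma 2.** $\|u(\cdot,t)-u(\cdot,s)\|_\infty\le C|\sqrt t-\sqrt s|$.

*Proof.* By continuity we may assume that $a=\sqrt t$, $b=\sqrt s$ and $\ell=|a-b|$ are positive. Put $\psi(z)=|z|^4/(4\ell^3)$. Maximise
$$u(x,a^2\sigma)-u(y,b^2\sigma)-\psi(x-y)-9N\ell\sigma$$
over $x,y\in\mathbb R^N$ and $\sigma\ge0$. At a maximum, the Lipschitz bound gives $|D\psi(x-y)|\le1$. Hence $|x-y|\le\ell$ and $\|D^2\psi(x-y)\|\le3/\ell$.

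Suppose $\sigma>0$. The theorem of sums [CIL, Theorem 8.3] gives symmetric matrices $U,W$ with
$$U\xi\cdot\xi-W\zeta\cdot\zeta\le3\|D^2\psi(x-y)\|\,|\xi-\zeta|^2\quad\text{for all }\xi,\zeta,$$
for which the viscosity inequalities yield
$$9N\ell\le a^2\operatorname{tr}_{\nu^\perp}U-b^2\operatorname{tr}_{\nu'^\perp}W.$$
Here $\nu,\nu'$ are unit vectors, and they are equal if $x\ne y$.

If $x\ne y$, take $\xi=ae_i$ and $\zeta=be_i$ for an orthonormal basis $(e_i)$ of $\nu^\perp$. The right side is then at most $9(N-1)\ell$. If $x=y$, then $U\le0\le W$ and the right side is nonpositive. Both cases are impossible.

So the maximum occurs at $\sigma=0$ and is at most $\ell$. Evaluating at $x=y$, $\sigma=1$ gives $u(x,t)-u(x,s)\le(9N+1)\ell$. Now exchange $t$ and $s$. ∎

## 4. One step of the scheme

### The case 1 ≤ α < 2

**Lemma 3.** Let $\mu,\tau\ge1$ and $0<h\le\tau$. Assume $h=c_\alpha$ if $\alpha>1$, and $|h-\frac14\log\tau|\le\mu$ if $\alpha=1$. Let $r,\rho>0$, $0\le\lambda\le1$, $|a|\le\mu\tau^{-1/2}$ and $\bar t\ge\tau$. Suppose that for $0<s\le\tau$,
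$$D_k(\bar t-s)\ge\max\big\{\rho,\ r+\lambda-a(s-h)-\mu\tau^{-3/2}(s-h)^2\big\}.$$
Then $D_{k+1}(\bar t)\ge r$, provided that
$$p_0\lambda>\bar p(r+\rho)+C_\mu(\lambda^2+\tau^{-\alpha/2}).\tag{4.1}$$
The constant $C_\mu$ depends only on $\alpha$ and $\mu$.

*Proof.* Let $y\in Z_{\bar t}$ and $|x-y|\le r$. Put
$$z_s=\frac{-\lambda+a(s-h)+\mu\tau^{-3/2}(s-h)^2}{\sqrt{2s}}.$$
For $s\le\tau$, Lemma 1 started at time $\bar t-s$ gives
$$G_s*1_{X_k}(x)\le\Phi(z_s)+\Phi\big(-(r+\rho)/\sqrt{2s}\big).$$
Integrate against $\eta$. Using $\Phi(z)\le\frac12+z/\sqrt{2\pi}+z^2$ and $\int_\tau^\infty\eta\le C\tau^{-\alpha/2}$, we obtain
$$P*1_{X_k}(x)\le\frac12+\int_0^\tau\Big(\frac{z_s}{\sqrt{2\pi}}+z_s^2\Big)\eta\,ds+\bar p(r+\rho)+C\tau^{-\alpha/2}.$$

By (2.3), and since $h^2\le C_\mu\tau^{1-\alpha/2}$,
$$\int_0^\tau\frac{\eta\,ds}{\sqrt{4\pi s}}=p_0+O(\tau^{-(1+\alpha)/2}),\qquad\int_0^\tau\frac{(s-h)^2}{s}\,\eta\,ds\le C_\mu\tau^{1-\alpha/2}.$$
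The choice of $h$ also gives
$$\Big|\int_0^\tau\frac{s-h}{\sqrt s}\,\eta\,ds\Big|\le C_\mu\tau^{(1-\alpha)/2}.$$
Indeed, for $\alpha>1$ the integral over $(0,\infty)$ vanishes by (2.3), and the tail has the stated size. For $\alpha=1$ the integral equals $(\log\tau-4h)/\sqrt{4\pi}+O(1)$.

Finally, on $(0,\tau]$ we have $s^{-1/2}\le\tau^{1/2}/s$ and $z_s^2\le C_\mu(\lambda^2+(s-h)^2/\tau)/s$. Combining these bounds,
$$P*1_{X_k}(x)\le\tfrac12-p_0\lambda+\bar p(r+\rho)+C_\mu(\lambda^2+\tau^{-\alpha/2})<\tfrac12.$$
Hence $x\notin X_{k+1}$. ∎

### The case α < 1

For $\delta\ge2$ define
$$\omega(\delta)=\begin{cases}\delta^{-2\alpha/(1-\alpha)},&0<\alpha<1/3,\\ \delta^{-1}\log\delta,&\alpha=1/3,\\ \delta^{-1},&1/3<\alpha<1,\\ \delta^{-\alpha},&1\le\alpha<2.\end{cases}$$
This will be the loss of distance in one step. Note that
$$\delta^{-1}+\delta^{-3\alpha}\le C\omega(\delta)\qquad(\alpha<1).\tag{4.2}$$

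For a unit vector $e$, write $H=\{z\cdot e<0\}$. Outside the two balls $B_\delta(\pm\delta e)$ we have $|z\cdot e|\le|z|^2/(2\delta)$. Hence
$$\big|B_s\setminus\big(B_\delta(\delta e)\cup B_\delta(-\delta e)\big)\big|\le Cs^N\min(1,s/\delta).\tag{4.3}$$

**Lemma 4.** Let $\alpha<1$ and $\delta\ge2$. Let $Y$ be a closed set with $0\in Y$, $Y\cap B_{2\delta}(2\delta e)=\emptyset$ and $\kappa(Y)<\infty$. Put $F=Y+\overline B_\delta(-\delta e)$. Then for $|b|\le1$,
$$\int_FP(z+be)\,dz\ge\tfrac12+p_0\big(b-c_\alpha\kappa(Y)\big)-C\big(\omega(\delta)+|b|^3\big).$$

*Proof.* **Step 1: reduction.** The set $F$ contains $Y$ and $B_\delta(-\delta e)$, and it misses $B_\delta(\delta e)$. So $F\triangle H$ lies outside both balls, and (4.3) applies to it. By the gradient bound in (2.1),
$$\int_{F\triangle H}|P(z+be)-P(z)|\,dz\le C|b|/\delta.\tag{4.4}$$
Also $\int_HP(z+be)\,dz=\frac12+p_0b+O(|b|^3)$.

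Put $W=F\setminus Y$. Since $\kappa(Y)=2\int(1_H-1_Y)|z|^{-N-\alpha}dz$,
$$\int(1_F-1_H)K=-p_0c_\alpha\kappa(Y)+\int_WK.$$
It therefore suffices to prove
$$\int_{F\triangle H}|P-K|\le\int_WK+C\omega(\delta).\tag{4.5}$$

**Step 2: $W$ controls the flatness of $F$.** Take $e=e_N$, $Q_s=(-s,s)^N$ and $Q_s^\pm=Q_s\cap\{\pm z_N>0\}$. Define
$$\theta(s)=\frac{|(F\triangle H)\cap Q_s|}{|Q_s|},\qquad\chi(s)=\frac{|W\cap Q_s|}{|Q_s|}.$$
We claim that for all $s,\vartheta>0$,
$$\theta(2s)\le\theta(s)+\min(1,\vartheta)+C\Big(1+\frac{s}{\delta\vartheta}\Big)\chi(2s).\tag{4.6}$$
This is trivial if $\vartheta\ge1$, so let $\vartheta<1$.

If $w'\in\overline B_\delta(-\delta e)$, then $Y+w'\subset F$, and so $1_F(z)\le1_F(z+w')+1_W(z)$. If $w_N<0$ and $m=\lceil|w|^2/(2\delta|w_N|)\rceil$, then $w'=w/m$ lies in this ball. Iterating $m$ times and using convexity of $Q_{2s}$, we get
$$|F\cap U|\le|F\cap(U+w)|+m|W\cap Q_{2s}|\quad\text{whenever }U,\ U+w\subset Q_{2s}.\tag{4.7}$$

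Up to null sets, $Q_{2s}^+$ is the disjoint union of the $2^N$ boxes $Q_s^++y$, with $y\in\{\pm s\}^{N-1}\times\{0,s\}$. Likewise $Q_{2s}^-$ is the union of the boxes $Q_s^--y$. For each such $y$ take $w=-y-\vartheta se$, so that $m\le1+Cs/(\delta\vartheta)$. Apply (4.7) to $U=Q_s^++y$ and to $U=Q_s^-+\vartheta se$. This gives
$$|F\cap(Q_s^++y)|\le|F\cap Q_s^+|+\vartheta|Q_s^+|+m|W\cap Q_{2s}|,$$
$$|(Q_s^--y)\setminus F|\le|Q_s^-\setminus F|+\vartheta|Q_s^-|+m|W\cap Q_{2s}|.$$
Summing over $y$ and dividing by $|Q_{2s}|$ proves (4.6).

**Step 3: summation over scales.** Fix $s_0,\Lambda\ge1$. All sums below run over $s=2^js_0$, $j\ge0$. Put $\Sigma=\sum s^{-2\alpha}\theta(s)$, which is finite. We have
$$\sum s^{-2\alpha}\min(1,\Lambda s^{1-\alpha}/\delta)\le C\Lambda\omega(\delta),\qquad\sum s^{-\alpha}\chi(2s)\le C\int_WK.$$
The first bound follows by splitting the sum at $s=\delta^{1/(1-\alpha)}$, and the second by exchanging sum and integral.

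Take $\vartheta=\Lambda s^{1-\alpha}/\delta$ in (4.6), multiply by $s^{-2\alpha}$ and sum. Since $\theta(s_0)\le Cs_0/\delta$,
$$(4^\alpha-1)\Sigma\le\frac{Cs_0}\delta+C\Lambda\omega(\delta)+C\big(s_0^{-\alpha}+\Lambda^{-1}\big)\int_WK.$$
On $Q_{s_0}$ use $|P-K|\le C|z|^{-N-\alpha}$ and (4.3). Outside $Q_{s_0}$ use (2.1). This gives
$$\int_{F\triangle H}|P-K|\le Cs_0^{1-\alpha}/\delta+C\Sigma.$$
The constants $C$ do not depend on $s_0$ or $\Lambda$. Choosing these two numbers large and using (4.2) proves (4.5). ∎

## 5. Iteration

**Proposition 5.** Let $0<\alpha<2$. There are $M$ and $\delta_0$, depending only on $N$ and α, with the following property. Let $\delta\ge\delta_0$, and put $h=c_\alpha$ if $\alpha\ne1$ and $h=\frac12\log\delta$ if $\alpha=1$. If $nM\omega(\delta)\le\delta$, then
$$\|S^ng-u(\cdot,nh)\|_\infty\le6\delta.$$

*Proof.* We choose constants $C_0$, $M$ and $\delta_0$, large and in this order. Put $v=C_0\delta^{1-q}$.

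**Step 1: speed bounds.** If $D_k(t)\ge\rho\ge2\delta$, then
$$D_k(t+s)\ge\rho-vs\quad(s\ge0),\qquad D_{k+1}(t)\ge\rho-vh.\tag{5.1}$$
The first inequality follows from (F1). For the second, it suffices to show that $\mathcal TB_\rho\supset\overline B_{\rho-b}$ with $b=vh$. For $\delta_0$ large we have $b\le1$.

Each point of $\overline B_{\rho-b}$ lies at depth $b$ in some ball of radius $\delta$ contained in $B_\rho$. By (4.3), the value of $P*1_{B_\rho}$ at that point is at least
$$\frac12+\int_0^bp-\int_{H\setminus B_\delta(-\delta e)}P(z+be)\,dz\ \ge\ \frac12+p(1)b-C\sum_{j\ge0}2^{-j\alpha}\min(1,2^j/\delta).$$
The sum is at most $Ch\delta^{1-q}$. So the value exceeds $1/2$ if $C_0$ is large.

**Step 2: a barrier on a moving time window.** Take $c'-c=6\delta$, and put
$$\tau=\frac\delta{2v},\qquad\lambda=M\omega(\delta),\qquad t_k=\tau+kh,\qquad I_k=[t_k-\tau,t_k+\tau],$$
$$R_k(t)=5\delta-k\lambda-\delta(t-t_k)^2/\tau^2.$$
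For $\delta_0$ large, $h\le\tau/4$. For $k\le n$ we have $R_k\ge3\delta$ on $I_k$. Also $|R_k'(t)|\ge v$ when $|t-t_k|\ge\tau/4$. We prove by induction that
$$D_k\ge R_k\ \text{ on }I_k,\qquad0\le k\le n.\tag{5.2}$$
Since $nh\in I_n$, the proposition then follows from (R).

For $k=0$, (5.1) gives $D_0\ge6\delta-2v\tau=5\delta$ on $I_0$.

Assume (5.2) for some $k<n$. The interval $[t_{k+1}-\tau,\,t_{k+1}+\tau/2]$ lies in $I_k$. On it, (5.1) gives
$$D_{k+1}\ge R_k-vh\ge2\delta.$$
If moreover $t\le t_{k+1}-\tau/2$, then $R_k(t)-vh\ge R_k(t-h)\ge R_{k+1}(t)$, so the required inequality holds at $t$. For $t\ge t_{k+1}+\tau/2$, the first inequality in (5.1) shows that $(D_{k+1}-R_{k+1})(t)$ is at least its value at $t_{k+1}+\tau/2$.

Thus, if (5.2) fails for $k+1$, then $D_{k+1}-R_{k+1}$ attains a negative minimum over $I_{k+1}$ at some $\bar t$ with $|\bar t-t_{k+1}|\le\tau/2$. Put $a=R_{k+1}'(\bar t)$, so that $|a|\le2v$. For $0\le s\le\tau/2$ we have $\bar t-s\in I_k$, and hence
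$$D_k(\bar t-s)\ge R_k(\bar t-s)=R_{k+1}(\bar t)+\lambda-a(s-h)-\delta(s-h)^2/\tau^2.\tag{5.3}$$

**Step 3: contradiction for $\alpha\ge1$.** Here $\tau=\delta^2/(2C_0)$. By (5.3), Lemma 3 applies with $\tau/2$ in place of $\tau$, with $r=R_{k+1}(\bar t)$ and $\rho=3\delta$, and with $\mu$ depending only on $C_0$. Condition (4.1) follows from
$$p_0M\delta^{-\alpha}>C\delta^{-\alpha}+CM^2\delta^{-2\alpha},$$
which holds when $M$ and then $\delta_0$ are large. So $D_{k+1}(\bar t)\ge R_{k+1}(\bar t)$, a contradiction.

**Step 4: contradiction for $\alpha<1$.** Let $r=D_{k+1}(\bar t)$, so that $2\delta\le r<R_{k+1}(\bar t)$. After a translation, this distance is attained at $0\in Z_{\bar t}$ and $x=re\in X_{k+1}$, with $|e|=1$.

By minimality of $\bar t$, the ball about $x$ of radius $r+R_{k+1}(t)-R_{k+1}(\bar t)$ misses $Z_t$ for $t$ near $\bar t$. So (F3) gives $\kappa(Z_{\bar t})\le a$.

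Put $b=ha+\lambda/2$. For $\delta_0$ large, $|b|\le C\delta^{-\alpha}+\lambda\le1$ and $\delta h^2/\tau^2=C\delta^{-1-2\alpha}\le\lambda/2$. Then (5.3) with $s=0$ gives $D_k(\bar t)>r+b$.

Let $F$ be the set of Lemma 4 for $Y=Z_{\bar t}$. Since $r+b\ge\delta$,
$$F+(r+b)e\subset Z_{\bar t}+\overline B_{r+b}\subset X_k^c.$$
Using $x\in X_{k+1}$, Lemma 4 and (4.2), we get
$$\frac12\ge P*1_{X_k^c}(x)\ge\int_FP(z+be)\,dz\ge\frac12+\frac{p_0\lambda}2-C\big(\omega(\delta)+\lambda^3\big).$$
This is impossible when $M$ and then $\delta_0$ are large. ∎

For $n\ge1$, the hypotheses of Proposition 5 hold when $\delta$ is a large constant times
$$n^{\frac{1-\alpha}{1+\alpha}},\qquad\sqrt{n\log(2n)},\qquad\sqrt n,\qquad n^{\frac1{1+\alpha}},\tag{5.4}$$
respectively, in the four ranges defining $\omega$. For $\alpha<1$, multiply by $\varepsilon$ and use $n\le T/(c_\alpha\varepsilon^{1+\alpha})$. This proves **the upper bounds in (iii) and (iv)**.

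## 6. The sharp constant for 1 ≤ α < 2

Put $t_n^*=c_\alpha n$ if $\alpha>1$, and $t_n^*=\frac14n\log n$ if $\alpha=1$. Let
$$E_n=\sup_g\|S^ng-u(\cdot,t_n^*)\|_\infty.$$
By Proposition 5 and (5.4), $E_n\le C_1n^{1/(1+\alpha)}$ for some $C_1\ge1$. When $\alpha=1$ we also use Lemma 2 here, to change the time by $O(n)$.

To improve the constant we use much longer time windows. On them, the term $\bar p(r+\rho)$ dominates the right side of (4.1).

**Proposition 6.** $\limsup_{n\to\infty}E_n/m_n\le1$.

*Proof.* Fix $\gamma\in(0,1)$. We will choose $\zeta\in(0,\gamma)$ small and $\Lambda\ge1$ large, depending on $\gamma$, and then let $n\to\infty$. Put
$$L=n^{1/(1+\alpha)},\qquad\tau=\Lambda L^2,\qquad\vartheta=(\zeta/2C_1)^{1+\alpha},\qquad J=\lceil\vartheta n\rceil.$$
Let $h=c_\alpha$ if $\alpha>1$, and $h=\frac14\log\tau$ if $\alpha=1$. In both cases $L^2=o(nh)$. For $\alpha=1$ we have, uniformly in $1\le j\le n$,
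$$\big|\sqrt{jh}-\sqrt{t_j^*}\big|\le\sqrt{j/h}\,\log(\Lambda n/j)=o(L).\tag{6.1}$$
By Lemma 2 and the bound on $E_j$, for large $n$ and all admissible $g$,
$$\|S^jg-u(\cdot,jh)\|_\infty\le\zeta L\qquad(0\le j\le J).\tag{6.2}$$

Write $d_k(\sigma)=D_k(kh+\sigma)$. Then
$$d_{k+j}(\sigma)\ge d_k(\sigma)-\zeta L\qquad(0\le j\le J).\tag{6.3}$$
To see this, take a finite $\rho$ with $0<\rho\le d_k(\sigma)$, and put $\tilde g=\min(\rho,\operatorname{dist}(\cdot,Z_{kh+\sigma}))$. By monotonicity, $S^j\tilde g\ge\rho$ on $X_{k+j}$. The solution with datum $\tilde g$ is 1-Lipschitz, and at time $jh$ it vanishes on $Z_{(k+j)h+\sigma}$. So (6.2) applied to $\tilde g$ gives (6.3).

For $0\le k\le n$ define
$$\rho_k=\big[(1+\gamma)(1+\alpha)\beta(n-k)+\gamma n\big]^{1/(1+\alpha)},$$
and for $k<n$ put $\lambda_k=\rho_k-\rho_{k+1}$. The ratios $\rho_k/L$ lie in a compact subset of $(0,\infty)$ depending only on $\alpha$ and $\gamma$. Also
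$$(1+\gamma)\beta\rho_k^{-\alpha}\le\lambda_k=O(L^{-\alpha}).$$

Take $c'-c=\rho_0+2\zeta L$ and $\sigma_*=2\tau/\vartheta$. Then $\sigma_*=o(Jh)$ and $\sigma_*/\sqrt{Jh}=o(L)$. By (6.2) and Lemma 2, $\|S^Jg-u(\cdot,Jh+\sigma)\|_\infty\le2\zeta L$ for $|\sigma|\le\sigma_*$. Since $u$ is 1-Lipschitz in space,
$$d_J\ge\rho_0\ge\rho_J\quad\text{on }[-\sigma_*,\sigma_*].\tag{6.4}$$

**Claim.** Let $J\le k_0\le n$, and suppose $d_{k_0}\ge\rho_{k_0}$ on $I=[\sigma_0-2\tau,\sigma_0+2\tau]\subset[-\sigma_*,\sigma_*]$. Then for $k_0\le k\le\min(k_0+J,n)$ and $\sigma\in I$,
$$d_k(\sigma)\ge\rho_k-\zeta L\min\{1,(\sigma-\sigma_0)^2/\tau^2\}.$$

For $|\sigma-\sigma_0|\ge\tau$ this follows from (6.3). For $|\sigma-\sigma_0|<\tau$ we pass from $k$ to $k+1$ by Lemma 3, with $\bar t=(k+1)h+\sigma$, $\mu=2$, $\lambda=\lambda_k$ and
$$r=\rho_{k+1}-\zeta L\frac{(\sigma-\sigma_0)^2}{\tau^2},\qquad\rho=\rho_{k+1}-\zeta L,\qquad a=-2\zeta L\frac{\sigma-\sigma_0}{\tau^2}.$$
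For $0<s\le\tau$ we have $D_k(\bar t-s)=d_k(\sigma-(s-h))$ and $\sigma-(s-h)\in I$. Since $\zeta L\le\tau^{1/2}$, the induction hypothesis gives the lower bound that Lemma 3 requires.

By (2.2), condition (4.1) follows from
$$p_0(1+\gamma)\beta\rho_k^{-\alpha}>p_0\beta(\rho_k-\zeta L)^{-\alpha}+\big(C\Lambda^{-\alpha/2}+o(1)\big)L^{-\alpha}.$$
This holds for all $k$ once $\zeta$ is small, $\Lambda$ is large, and $n$ is large. The Claim is proved.

Taking $\sigma=\sigma_0$ in the Claim, we see that the inequality $d_k\ge\rho_k$ passes through a block of at most $J$ steps. The interval on which it holds shrinks by $2\tau$ at each end. At most $n/J\le1/\vartheta$ blocks lead from $J$ to $n$. So (6.4) gives $d_n(0)\ge\rho_n>0$.

By (R), (6.1) and Lemma 2,
$$\limsup_{n\to\infty}E_n/L\le\big[(1+\gamma)(1+\alpha)\beta+\gamma\big]^{1/(1+\alpha)}+2\gamma.$$
Let $\gamma\to0$ and use (2.6). ∎

**Proof of (ii).** Return to the original variables and put $n=\lfloor T/h\rfloor$. By (2.4), $\mathcal E(h,T)\ge\varepsilon m_n$. Since $m_j$ increases to infinity, Proposition 6 gives $\max_{j\le n}E_j\le(1+o(1))m_n$. With (2.6), this settles $\alpha>1$.

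For $\alpha=1$ put $\ell=\log(1/\varepsilon)$. The rescaled time of step $j$ is $j\ell/2$ instead of $t_j^*$. By Lemma 2, this adds an error of at most
$$C\varepsilon\big|\sqrt{j\ell/2}-\sqrt{t_j^*}\big|\le C\ell^{-1/2}\,\varepsilon\sqrt j\,\big|\log(\varepsilon\sqrt j)\big|.$$
Since $\varepsilon\sqrt j\le\sqrt{2T/\ell}\to0$, this is $o(\ell^{-1/2})$, uniformly in $j\le n$. On the other hand $\varepsilon m_n\sim\sqrt{2T/\ell}$. ∎

## 7. Lower bounds for α < 1

Again take $\varepsilon=1$. Let $g=\min(d,\ell)$, where $d(x)$ is either $|x_1|$ or $|x|$, and $\ell$ is large depending on $n$. The set $\{d\le\rho\}$ has constant fractional curvature $\kappa_1\rho^{-\alpha}$, with $\kappa_1>0$. So the solution is
$$u=\min\big\{(d^{1+\alpha}+(1+\alpha)\kappa_1t)^{1/(1+\alpha)},\ \ell\big\}.$$
Put $r_n=S^ng(0)$. We will show that $r_k\to\infty$ and
$$r_{k+1}-r_k=c_\alpha\kappa_1r_k^{-\alpha}-(b_0+o(1))\,r_k^{-\alpha-\gamma},\qquad b_0>0.\tag{7.1}$$
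For slabs this holds with $\gamma=\alpha$. For balls it holds with $\gamma=1-\alpha$, provided $\alpha>1/2$.

Given (7.1), we have
$$r_{k+1}^{1+\alpha}-r_k^{1+\alpha}=(1+\alpha)\big(c_\alpha\kappa_1-(b_0+o(1))r_k^{-\gamma}\big).$$
Summing shows first that $r_k$ is comparable to $k^{1/(1+\alpha)}$, and then that
$$u(0,nc_\alpha)-r_n\ge c\,n^{(1-\gamma)/(1+\alpha)}$$
for large $n$. In the original variables, with $n=\lfloor T/h\rfloor$, the error is at least $ch^{\gamma/(1+\alpha)}$. These are the lower bounds in (iii) and (iv). It remains to prove (7.1).

**Slabs.** Here $r_k=m_k$. Comparing the leading terms in (2.1) and (2.2) gives $\int_{\{z_1>2\}}K=p_0\beta$, that is, $c_\alpha\kappa_1=\beta$. By (2.5) and (2.2),
$$\Delta_k=\beta m_k^{-\alpha}-(\beta'+o(1))m_k^{-2\alpha}.$$
Since $\beta'>0$ for $\alpha<1$, this is (7.1).

**Balls, $1/2<\alpha<1$.** As for slabs, $r_0=0$ and $r_{k+1}$ is the radius $\rho$ for which $P*1_{B_\rho}=1/2$ on $\{|x|=r_k\}$. Since $P*1_{B_\rho}<1/2$ outside $B_\rho$, the sequence increases to infinity.

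Put $\rho=r_{k+1}$, $b=r_{k+1}-r_k$ and $U_\rho=H\setminus B_\rho(-\rho e)$. Step 1 of Proposition 5, with $\delta=\rho/2$, gives $b=O(\rho^{-\alpha})$. The equation defining $\rho$ is $\int_0^bp=\int_{U_\rho}P(z+be)\,dz$. Estimating as in (4.4), we get
$$p_0b=p_0c_\alpha\kappa_1\rho^{-\alpha}+\int_{U_\rho}(P-K)+O(b^3+b/\rho).$$
The last term is $o(1/\rho)$.

The fraction of the sphere $\{|z|=s\}$ lying in $U_\rho$ is at most $Cs/\rho$. As $\rho\to\infty$ it is asymptotic to $c_Ns/\rho$, with $c_N>0$. By (2.1) and dominated convergence,
$$\rho\int_{U_\rho}(P-K)\longrightarrow c_N\int|z|(P-K)\,dz.$$

To find the sign of this limit, consider
$$f(w)=\int|z|^w\big(P-K1_{\{|z|>1\}}\big)\,dz+\frac{A|\mathbb S^{N-1}|}{\alpha-w},$$
which is meromorphic on $0<\operatorname{Re}w<2\alpha$. For $\alpha<w<2\alpha$ it equals $\int|z|^w(P-K)\,dz$. For $0<w<\alpha$, (2.3) gives
$$f(w)=\int|z|^wP\,dz=2^w\,\frac{\Gamma((N+w)/2)}{\Gamma(N/2)}\,\frac{\Gamma(1-w/\alpha)}{\Gamma(1-w/2)}.$$
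By analytic continuation, $\int|z|(P-K)\,dz=f(1)$ has the sign of $\Gamma(1-1/\alpha)$. This is negative because $-1<1-1/\alpha<0$. Replacing $\rho$ by $r_k$ changes the expansion of $b$ by $o(1/\rho)$, so (7.1) holds with $\gamma=1-\alpha$.

This completes the proof of the Theorem. ∎

## References

- [AFT] A. Attiogbe, M. M. Fall, E. H. A. Thiam, *Nonlocal diffusion of smooth sets*, arXiv:2101.03354.
- [BG] G. Barles, C. Georgelin, *A simple proof of convergence for an approximation scheme for computing motions by mean curvature*, SIAM J. Numer. Anal. 32 (1995).
- [BR] B. Bulanyi, B. Ruffini, *Threshold dynamics approximation schemes for anisotropic mean curvature flows with a forcing term*, arXiv:2501.10341.
- [BSS] G. Barles, H. M. Soner, P. E. Souganidis, *Front propagation and phase field theory*, SIAM J. Control Optim. 31 (1993).
- [CIL] M. G. Crandall, H. Ishii, P.-L. Lions, *User's guide to viscosity solutions of second order partial differential equations*, Bull. Amer. Math. Soc. 27 (1992).
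- [CNR] A. Chambolle, M. Novaga, B. Ruffini, *Some results on anisotropic fractional mean curvature flows*, Interfaces Free Bound. 19 (2017).
- [CS] L. A. Caffarelli, P. E. Souganidis, *Convergence of nonlocal threshold dynamics approximations to front propagation*, Arch. Ration. Mech. Anal. 195 (2010); arXiv:0805.2618.
- [D] K. Deckelnick, *Error bounds for a difference scheme approximating viscosity solutions of mean curvature flow*, Interfaces Free Bound. 2 (2000).
- [E] L. C. Evans, *Convergence of an algorithm for mean curvature motion*, Indiana Univ. Math. J. 42 (1993).
- [EGL] S. Esedoğlu, J. Guo, D. Li, *On median filters for motion by mean curvature*, Math. Comp. (2024).
- [ESS] L. C. Evans, H. M. Soner, P. E. Souganidis, *Phase transitions and generalized motion by mean curvature*, Comm. Pure Appl. Math. 45 (1992).
- [FL] J. Fuchs, T. Laux, *Strong convergence of the thresholding scheme for the mean curvature flow of mean convex sets*, arXiv:2201.00413.
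- [G] Y. Giga, *Surface Evolution Equations: A Level Set Approach*, Birkhäuser, 2006.
- [Im] C. Imbert, *Level set approach for fractional mean curvature flows*, Interfaces Free Bound. 11 (2009).
- [IPS] H. Ishii, G. E. Pires, P. E. Souganidis, *Threshold dynamics type approximation schemes for propagating fronts*, J. Math. Soc. Japan 51 (1999).
- [Is] K. Ishii, *Optimal rate of convergence of the Bence–Merriman–Osher algorithm for motion by mean curvature*, SIAM J. Math. Anal. 37 (2005).
- [JK] E. R. Jakobsen, K. H. Karlsen, *Continuous dependence estimates for viscosity solutions of fully nonlinear degenerate parabolic equations*, J. Differential Equations 183 (2002).
- [KL] F. Krämer, T. Laux, *Strong convergence of continuous median filter scheme*, arXiv:2610.08484.
- [Ko] V. Kolokoltsov, *Symmetric stable laws and stable-like jump-diffusions*, Proc. London Math. Soc. 80 (2000).
- [NV] R. H. Nochetto, C. Verdi, *Convergence past singularities for a fully discrete approximation of curvature-driven interfaces*, SIAM J. Numer. Anal. 34 (1997).
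- [SY] D. Swartz, N. K. Yip, *Convergence of diffusion generated motion to motion by mean curvature*, Comm. Partial Differential Equations 42 (2017).
- [Z] V. M. Zolotarev, *One-dimensional Stable Distributions*, Amer. Math. Soc., 1986.
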